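\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hh}{\widehat{h}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Iss}{I^{\mathrm{ss}}}
\newcommand{\Iord}{I^{\mathrm{ord}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\dv}{div}

\title[Zsigmondy sets and the genus]{Zsigmondy sets of elliptic divisibility sequences and the genus of the base curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

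\begin{document}

\begin{abstract}
We determine, up to a constant factor, the least genus $g$ of a function field over which an elliptic divisibility sequence with non-constant $j$-invariant can lack primitive divisors at a prescribed set of indices. In characteristic $0$ the squares of the non-primitive indices add up to $O(g+1)$. Conversely, every finite non-empty set of indices occurs over a curve whose genus is at most a constant times the sum of their squares. In characteristic $p$ the upper bound holds when multiples of $p$ are given the weight $p^{-2}$. Hence in all characteristics the number of non-primitive terms is $O((g+1)^{1/3})$ with an absolute constant, and the exponent $1/3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$, let $E$ be an elliptic curve over $K=k(C)$, and let $P\in E(K)$ have infinite order. Each multiple $nP$ gives a section $\sigma_{nP}$ of the minimal elliptic surface of $E$. Pulling back the zero section $\overline{O}$, we obtain the \emph{elliptic divisibility sequence}
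\[D_{nP}=\sigma_{nP}^{*}(\overline{O}),\qquad n\geq 1,\]
of effective divisors on $C$. A point in the support of $D_{nP}$ that occurs in no earlier term is a \emph{primitive valuation} of $D_{nP}$. We study the \emph{Zsigmondy set}
\[Z(E,P)=\{n\geq 1: D_{nP}\text{ has no primitive valuation}\}.\]

Sequences of this kind over $\mathbb{Q}$ go back to Ward \cite{Wa}. Silverman \cite{Si1} proved that their Zsigmondy sets are finite, and Verzobio \cite{Ve} gave an effective version over number fields. For function fields of characteristic $0$, finiteness is due to Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS}; see \cite{NN,Sl} for variants. Naskr\k{e}cki \cite[Thm.~2.1]{Na} showed that in characteristic $0$ the elements of $Z(E,P)$ are bounded in terms of $g$ alone. His bound is exponential in $g$. It rests on the lower bound for the canonical height of Hindry and Silverman \cite{HS}. With the recent height bounds of Gao and Gu \cite{GG} the same argument gives a power of $g$, with an exponent well above $1/2$. In characteristic $p>3$ the bounds of \cite[Thms.~2.3, 2.4]{Na} also depend on $p$ and on the inseparable degree of the $j$-map. For the curves called wild in \cite{Na} they require a finite field of constants, and they depend on its size and on the Euler characteristic of the surface. Characteristics $2$ and $3$ are left open there. The case of constant $j$-invariant was settled by Naskr\k{e}cki and Streng \cite{NS}: for an ordinary curve and a non-constant pair $(E,P)$ one has $Z(E,P)\subset\{1,2\}$.

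These results bound the largest element of the Zsigmondy set. Here we consider the set as a whole and ask: \emph{how large must the genus be for a given finite set $T$ to be contained in some $Z(E,P)$?} For non-constant $j$-invariant and any fixed characteristic, we show that the least possible value of $g+1$ is comparable to $\sum_{n\in T}n^2$. This gives the exact order of growth both of the number of non-primitive terms and of the last one.

The theorems are stated in Section~\ref{sec:main} and the notation is listed in Section~\ref{sec:notation}. Sections~\ref{sec:prelim} and~\ref{sec:arith} recall facts on local heights, torsion points and arithmetic functions. In Section~\ref{sec:height} we use the averaging method of \cite{HS} to show that either the degree of the $j$-map is $O(g)$ or $P$ has large height. In the second case the Zsigmondy set is absolutely bounded.

The main idea concerns the first case and is explained in Section~\ref{sec:zero}. We view $P$ as a curve in the universal elliptic curve and apply a multiplicative Hecke operator to its equation. The resulting function has controlled degree, and it equals $1$ at the torsion points whose order is a non-primitive index. Counting these points gives the upper bound. The relation behind this is the Eisenstein property of the cusps, familiar from Drinfeld's proof \cite{Dr} of the Manin--Drinfeld theorem. Similar multiplicative operators appear in work of Heim and Murase \cite{HM} on Borcherds products.

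Section~\ref{sec:p} treats the indices divisible by $p$, where the supersingular fibres interfere. In Section~\ref{sec:examples} we construct sequences with prescribed non-primitive terms.

\section{Main theorems}\label{sec:main}
The field $k$ is algebraically closed of arbitrary characteristic $p\geq 0$. If $p=0$, the condition $p\nmid n$ holds for every $n\geq1$. Throughout, $E$ is an elliptic curve over $K=k(C)$ with $j(E)\notin k$, and $P\in E(K)$ has infinite order. In each statement of this section, $c$ is an effectively computable absolute constant. In particular it does not depend on $p$.

\begin{theorem}\label{thm:A}
We have
\[\sum_{n\in Z(E,P),\ p\nmid n}n^2\leq c\,(g+1).\]
\end{theorem}

\begin{theorem}\label{thm:B}
Let $p>0$. Then
\[\sum_{n\in Z(E,P),\ p\mid n}(n/p)^2\leq c\,(g+1).\]
If $p^e$ divides an element of $Z(E,P)$, then $p^{2e}\leq c\,(g+1)$.
\end{theorem}

These are proved in Sections~\ref{sec:zero} and~\ref{sec:p}. The following converse is proved in Section~\ref{sec:examples}.

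\begin{theorem}\label{thm:C}
For every $k$ and every finite non-empty set $T$ of positive integers there exist $C$, $E$ and $P$ as above with
\[T\subset Z(E,P)\qquad\text{and}\qquad g\leq c\sum_{n\in T}n^2 .\]
If $p=0$, they can be chosen so that $Z(E,P)=T$.
\end{theorem}

\begin{corollary}\label{cor:D}
In every characteristic
\[\#Z(E,P)\leq c\,(g+1)^{1/3}.\]
The divisor $D_{nP}$ has a primitive valuation if $p\nmid n$ and $n>c\sqrt{g+1}$, and also if $p\mid n$ and $n>c\min\{p,\sqrt{g+1}\}\sqrt{g+1}$. For each fixed $k$, the resulting exponents $1/3$ for $\#Z(E,P)$ and $1/2$ for $\max Z(E,P)$ are optimal.
\end{corollary}
\begin{proof}
The squares of $N$ distinct positive integers add up to at least $N^3/3$, so the upper bounds follow from Theorems~\ref{thm:A} and~\ref{thm:B}. For optimality apply Theorem~\ref{thm:C} to $T=\{1,\dots,N\}$ and to $T=\{N\}$.
\end{proof}

\begin{remark}
We have not computed the constants. We do not know whether $n/p$ can be replaced by $n$ in Theorem~\ref{thm:B} with $c$ still absolute, nor whether the genus can be replaced by the gonality in Theorem~\ref{thm:A}.
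\end{remark}

\section{Notation}\label{sec:notation}
\begin{itemize}
\item $\Omega$ -- an algebraic closure of $K$; all elliptic curves over $\Omega$ are assumed to have non-constant $j$-invariant
\item $g_L$ -- the genus of a function field $L\subset\Omega$ of one variable over $k$
\item $d=[K:k(j(E))]$ -- the degree of the $j$-map
\item $\Delta_E$ -- the minimal discriminant divisor of $E$ over $K$
\item $A[n]$ -- the group of points of $A(\Omega)$ killed by $n$
\item $\ell$ -- the prime $3$ if $p\neq3$, and the prime $5$ if $p=3$
\item $r$ -- a variable prime number
\item $n=p^en_0$ -- the factorization with $p\nmid n_0$; if $p=0$, then $p^e=1$
\item $O(\cdot)$, $\ll$ -- bounds with absolute, effectively computable constants
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
A \emph{place} $w$ is a non-trivial valuation $\Omega^*\to\mathbb{Q}$ that is trivial on $k$. Each local quantity $\xi(w)$ that we sum is proportional to $w$ and depends only on the restriction of $w$ to some function field $L\subset\Omega$. We put
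\[\sum_w\xi(w)=\theta(L)\sum_v\xi(v),\qquad \theta(L)=\frac{[KL:L]}{[KL:K]},\]
where $v$ runs over the normalized valuations of $L$. The result does not depend on $L$, and a $k$-automorphism of $\Omega$ multiplies all such sums by the same constant. The height of $a\in\Omega^*$ is $h(a)=\sum_w\max\{0,-w(a)\}$, so $h(j(E))=d$.

We recall the theory of local heights from \cite[Chaps.~V, VI]{Si2} and \cite[Chap.~11]{La}. Let $A$ be an elliptic curve over $\Omega$. It has semistable reduction at every place. Put $\nu_w=\nu_w(A)=\max\{0,-w(j(A))\}$. We call $w$ \emph{good} if $\nu_w=0$ and \emph{bad} otherwise. A good place is \emph{supersingular} if $p>0$ and the reduction is supersingular. At a bad place $A$ becomes a Tate curve $\Tate(q)=\mathbb{G}_m/q^{\mathbb{Z}}$ with $w(q)=\nu_w$. For a point $z$ with parameter $u$ we put $\alpha_w(z)=w(u)/w(q)\in\mathbb{Q}/\mathbb{Z}$. At good places we put $\alpha_w=0$.

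For $z\neq O$ let $i_w(z)=\frac12\max\{0,-w(x(z))\}$, computed in a Weierstrass equation with semistable reduction at $w$. The local and global canonical heights are
\begin{equation}\label{eq:local}
\lambda_w(z)=i_w(z)+\tfrac12B_2(\alpha_w(z))\,\nu_w,\qquad \hh(z)=\sum_w\lambda_w(z),
\end{equation}
where $B_2$ has period $1$ and equals $\alpha^2-\alpha+\frac16$ on $[0,1]$. Points of infinite order have positive height. With $I(z)=\sum_wi_w(z)$ we get
\begin{equation}\label{eq:I}
|I(z)-\hh(z)|\leq h(j(A))/12 .
\end{equation}
If $f\in\Omega(A)^*$ has divisor $\sum n_Q(Q)$, then away from this divisor
\begin{equation}\label{eq:neron}
w(f(z))=\sum_Q n_Q\lambda_w(z-Q)+\gamma_w(f),
\end{equation}
where $\gamma_w(f)$ does not depend on $z$. At a good place, $\gamma_w(f)$ is the order of $f$ along the special fibre of the smooth model.

The points with $i_w(z)>0$, together with $O$, form the kernel of reduction. Let $\overline{A}_w$ be the quotient of $A(\Omega)$ by this subgroup, and let $m_w(z)$ be the order of $z$ in $\overline{A}_w$. Points with the same image are \emph{congruent} at $w$. The map $A[n]\to\overline{A}_w[n]$ is bijective if $p\nmid n$ or $w$ is not supersingular. In the kernel of reduction, $i_w(nz)=i_w(z)$ for $p\nmid n$, and $i_w(pz)>i_w(z)$ for $p>0$.

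Two pairs $(A,z)$ and $(A',z')$ are \emph{conjugate} if $(A',z')\cong(A,z)^\tau$ for a $k$-automorphism $\tau$ of $\Omega$. Conjugate pairs have the same ratio $\hh(z)/h(j(A))$, and they have the same orders $m_w$ at corresponding places.

\begin{theorem}[Igusa {\cite{Ig1,Ig2}}; see also {\cite[\S 12.6]{KM}}]\label{thm:igusa}
Let $n=p^en_0$.
\begin{itemize}
\item[(a)] All pairs $(A,t)$ with $t$ of order $n$ are conjugate.
\item[(b)] Let $t\in A(\Omega)$ have order $n$, let $w$ be supersingular, and let $b\equiv1\pmod{n_0}$ be prime to $p$. Then $(A,bt)\cong(A,t)^\tau$ for a $k$-automorphism $\tau$ that fixes $w$.
\end{itemize}
\end{theorem}
For $t$ of order $n$, the isogeny dual to $A\to A/\langle n_0t\rangle$ is purely inseparable of degree $p^e$. Hence
\begin{equation}\label{eq:insep}
\text{every field of definition of $(A,t)$ contains $j(A/\langle n_0t\rangle)=j(A)^{1/p^e}$.}
\end{equation}

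\begin{definition}
Let $\cZ(P)$ be the set of $n\geq1$ such that $m_w(P)\neq n$ for all places $w$. Let $\cZ'(P)\supset\cZ(P)$ be the set of $n\geq 1$ such that $m_w(P)\neq n$ for all $w$ that are not supersingular.
\end{definition}
Both sets depend only on the pair $(E,P)$ over $\Omega$.

\begin{lemma}\label{lem:stable}
Every $n\in Z(E,P)$ with $n>12$ lies in $\cZ(P)$. If $E$ is semistable over $K$, then $Z(E,P)=\cZ(P)$.
\end{lemma}
\begin{proof}
If $E$ is semistable at $v\in C$, then $\ord_vD_{nP}=i_v(nP)$. So $v$ is a primitive valuation of $D_{nP}$ exactly when $m_v(P)=n$. If $v$ is additive, then the multiples of $12P$ meet the identity component. By \cite[Thm.~VI.4.1]{Si2},
\begin{equation}\label{eq:additive}
\lambda_v(12mP)\geq\tfrac1{12}\ord_v\Delta_E>\tfrac1{12}\nu_v\qquad(m\geq1).
\end{equation}
Now \eqref{eq:local} gives $i_v(12P)>0$, so $m_v(P)$ divides $12$.
\end{proof}

\begin{lemma}\label{lem:ram}
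Let $A$ be semistable over a function field $L$, with set of bad places $\Sigma$. Let $z\in A(\Omega)$ be such that $M=L(z)$ is separable over $L$. Then
\[\theta(M)(2g_M-2)\leq\theta(L)(2g_L-2+\#\Sigma)+\sum_{z'\neq z}I(z'-z),\]
where $z'$ runs over the Galois conjugates of $z$ over $L$.
\end{lemma}
\begin{proof}
Let $v$ be a normalized valuation of $M$ with uniformizer $\pi$. The exponent of the different at $v$ is $\sum_{\tau\neq1}v(\tau\pi-\pi)$, where $\tau$ runs over the embeddings of $M_v$ over the completion of $L$. If $v$ is good, then $z$ and $z^\tau$ agree modulo $\tau\pi-\pi$ in the smooth model. Thus $i_v(z^\tau-z)\geq v(\tau\pi-\pi)$. If $v$ is bad and $u\in M_v^*$ is a parameter of $z$, then
\[i_v(z^\tau-z)=v(\tau u/u-1)\geq v(\tau\pi/\pi-1)=v(\tau\pi-\pi)-1 .\]
The Hurwitz formula finishes the proof.
\end{proof}

\section{Arithmetic functions}\label{sec:arith}
Jordan's totient $\varphi_2(n)=n^2\prod_{r\mid n}(1-r^{-2})$ lies between $n^2/\zeta(2)$ and $n^2$. For $p\nmid n$ it is the number of points of order $n$ on an elliptic curve. For a prime $r$ and $m\geq1$,
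\begin{equation}\label{eq:jordan}
\sum_{n:\ n/\gcd(n,r)=m}\varphi_2(n)=r^2\varphi_2(m).
\end{equation}
The sum over all primes satisfies
\begin{equation}\label{eq:primes}
\sum_r r^{-2}<\tfrac14+\left(\tfrac{\pi^2}8-1\right)<0.49 .
\end{equation}
The Fourier series $B_2(\alpha)=\pi^{-2}\sum_{a\geq1}a^{-2}\cos(2\pi a\alpha)$ gives
\begin{equation}\label{eq:B}
\sum_{a=0}^{r-1}B_2\left(\alpha+\frac ar\right)=\frac{B_2(r\alpha)}r,\qquad
\sum_{\substack{1\leq a,b\leq n\\ a\neq b}}B_2(\alpha_a-\alpha_b)\geq-\frac n6 .
\end{equation}
If $n\alpha\in\mathbb{Z}$, it also gives
\begin{equation}\label{eq:fejer}
\sum_{m=1}^M\left(1-\frac m{M+1}\right)B_2(m\alpha)\geq\frac1{12}\left(\frac{M+1}{n^2}-1\right).
\end{equation}
Indeed, the left side is $\frac1{2\pi^2}\sum_{a\geq 1} a^{-2}(\mathcal{F}_M(a\alpha)-1)$, where the Fej\'er kernel $\mathcal{F}_M$ is non-negative and equals $M+1$ at the integers.

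\section{Bounds on the canonical height}\label{sec:height}
Suppose that $p>0$ and $j(E)\in K^p$. Then $E$ is a separable quadratic twist of a curve over $k(j(E))$, so it has a model over $K^p$. If moreover $P\in E(K^p)$, we may replace $K$ by $K^p$ without changing $g$ or $\cZ(P)$. After finitely many such steps the pair $(E,P)$ is \emph{reduced} over $K$. By this we mean that $p=0$, or $j(E)\notin K^p$, or $j(E)\in K^p$ and $P\notin E(K^p)$. A reduced pair stays reduced over finite separable extensions. Note also that semistability is not affected by purely inseparable extensions.

The next lemma is a form of Frobenius descent, cf.\ \cite{Vo}. Related differentials are used in \cite{UU,UV} to bound tangencies between sections.

\begin{lemma}\label{lem:eta}
Let $p>0$, let $L$ be a function field, and let $A$ be semistable over $L^p$. Let $\Sigma$ be the set of bad places of $L$. On the curve of $L$ there is a line bundle $\cL$ of degree $2g_L-2+\#\Sigma-[L:k(j(A))]/12$, with a homomorphism $\eta:A(L)\to H^0(\cL)$, such that:
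\begin{itemize}
\item[(a)] the kernel of $\eta$ is $A(L^p)$;
\item[(b)] $\ord_v\eta(z)\geq i_v(z)-1$ for every good normalized valuation $v$ of $L$;
\item[(c)] if a quotient of two non-zero values of $\eta$ lies in $L^p$, then it is constant.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\omega\neq 0$ be an invariant differential of $A$ over $L^p$. View $z\in A(L)$ as a morphism of $L^p$-schemes and put $\eta(z)=z^*\omega\otimes\omega^{-1}$. Let $\cL$ be the bundle of differentials with simple poles on $\Sigma$, tensored with the inverse of the Hodge bundle. Then $\cL$ has the stated degree, and $\eta(z)$ is a rational section of $\cL$ that does not depend on $\omega$. Since $\omega$ is invariant, $\eta$ is additive. Since $\omega$ vanishes nowhere, $\eta(z)=0$ exactly when the coordinates of $z$ have zero differential. This is (a).

At a good $v$ we use the smooth model over the local ring of $L^p$, which shows that $\eta(z)$ is regular. Near the zero section $\omega$ is a unit times the differential of the formal parameter, which gives (b). At a bad $v$ the Tate period is a $p$-th power. For a suitable local choice of $\omega$ we therefore have $z^*\omega=du/u$, where $u$ is a parameter of $z$. Hence $\eta(z)\in H^0(\cL)$.

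For (c), let $f\in L^p$ be such a quotient. At a bad place we have $du/u=f\,du'/u'$. The Cartier operator gives $du/u=f^{1/p}du'/u'$, so $f^p=f$.
\end{proof}

\begin{proposition}\label{prop:dich}
Let $(E,P)$ be reduced. Then either $d\leq36g$, or after replacing $K$ by $K(E[\ell])$ the following holds:
\begin{equation}\label{eq:large}
\text{$E$ is semistable over $K$, $(E,P)$ is reduced, and $g+d\ll\hh(P)$.}
\end{equation}
\end{proposition}
\begin{proof}
Put $\Delta=\deg\Delta_E$ and let $\mathfrak{f}$ be the degree of the conductor. Let $a$ be the number of multiplicative places plus the sum of $\ord_v\Delta_E$ over the additive places. Then $d\leq\Delta\leq d+a$, and $\mathfrak{f}\leq a\leq\Delta$ by Ogg's formula \cite[\S IV.11]{Si2}.

The curve $E$ is semistable over $K'=K(E[\ell])$. Let $\Sigma'$ be the set of bad places of $K'$. The extension $K'/K$ is unramified where $E$ has good reduction over $K$. At any other $v$, let $G_i$ be the ramification groups. By \cite[\S IV.10]{Si2} the conductor exponent at $v$ is at least
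\[1+\sum_{i\geq1}\frac{\#G_i}{\#G_0}\dim\left(E[\ell]/E[\ell]^{G_i}\right)\geq1+\sum_{i\geq1}\frac{\#G_i-1}{\#G_0}.\]
The Hurwitz formula now gives
\begin{equation}\label{eq:cond}
\theta(K')(2g_{K'}-2+\#\Sigma')\leq2g-2+\mathfrak{f}.
\end{equation}

We claim that $d\leq12(2g-2+\mathfrak{f})$. If the $j$-map is separable, this follows from Szpiro's inequality $\Delta\leq6(2g-2+\mathfrak{f})$, see \cite[Thm.~0.1]{PS}. Otherwise Lemma~\ref{lem:eta} applies over $K'$ and $\eta(P)\neq0$. So $\deg\cL\geq0$, and the claim follows from \eqref{eq:cond}.

If $a\leq g$, we obtain $d\leq36g$. Suppose that $a>g$. Then $\Delta\leq37a$, and $\theta(K')g_{K'}+d\ll\Delta$ by \eqref{eq:cond}. It remains to prove that $\Delta\ll\hh(P)$. Following \cite{HS}, consider
\[\sum_{m=1}^M\left(1-\frac m{M+1}\right)\lambda_v(12mP).\]
At a place of good reduction this is non-negative. At a fibre of type $I_n$ it is at least $\frac1{24}(\frac{M+1}n-n)$ by \eqref{eq:fejer}. At an additive place it is at least $\frac M{24}\ord_v\Delta_E$ by \eqref{eq:additive}, which is the bound for $\ord_v\Delta_E$ fibres of type $I_1$. Summing over $v$ and using the Cauchy--Schwarz inequality, we get
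\[144M^3\,\hh(P)\geq\frac1{24}\left((M+1)\frac{a^2}{\Delta}-\Delta\right).\]
For $M+1=2\cdot37^2$ the right side is at least $\Delta/24$.
\end{proof}

\section{Characteristic $0$ argument}\label{sec:zero}
The argument for characteristic $0$ also handles the indices prime to $p$ in characteristic $p$, so $p\geq0$ remains arbitrary. Let $J$ be an indeterminate. In every characteristic the curve
\[\cE:\ y^2+xy=x^3-\frac{36x+1}{J-1728}\]
over $k(J)$ has $j$-invariant $J$. An elliptic curve $A$ with $j(A)\notin k$ is geometrically isomorphic to the specialization of $\cE$ at $J=j(A)$, and the isomorphism is unique up to sign. So each $f\in k(J,x)$ defines an even function $z\mapsto f(A,z)$ on $A$, compatibly with conjugation of pairs. Whenever we speak of fields of definition over $K_0=k(j(E))$, we use this model of $E$.

The element $x(E,P)$ lies in $K$. Let $\phi\in k(J)[x]$ be its minimal polynomial over $K_0\cong k(J)$, and put
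\[\delta=\delta(P)=\deg_x\phi\leq d.\]
Let $X_A$ be the divisor of zeros of $\phi(A,\cdot)$. It has degree $2\delta$. Its support consists of the points $Q$ with $(A,Q)$ conjugate to $(E,P)$, so it contains no torsion point. All its multiplicities equal the inseparable degree of $K_0(P)/K_0$.

\begin{lemma}\label{lem:descent}
Let $r\in\{\ell,p\}$ be a prime such that $X_E$ is invariant under translation by $E[r]$. Then $\delta(rP)\leq\delta(P)/r^2$, and $n\mapsto n/\gcd(n,r)$ maps $\cZ'(P)$ into $\cZ'(rP)$. For $r=\ell$ it also maps $\cZ(P)$ into $\cZ(\ell P)$.
\end{lemma}
\begin{proof}
Passing from $P$ to $rP$ divides the size of the support of $X_E$ by $\#E[r]$ and does not increase the multiplicity. This proves the inequality for $r=\ell$. Let $r=p$, and let $p^\epsilon$ be the multiplicity. All points of $X_E$ are defined over $(K_0^{\mathrm{sep}})^{1/p^\epsilon}$, and hence so are those of $E[p]$. Thus $\epsilon\geq1$ by \eqref{eq:insep}. Since $[p]$ factors through Frobenius, $pP$ is defined over $(K_0^{\mathrm{sep}})^{1/p^{\epsilon-1}}$. This gives the second factor $p$.

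Suppose that $m_w(rP)=n/\gcd(n,r)$, where $w$ is not supersingular if $r=p$. The points of $P+E[r]$ reduce onto the full preimage of $rP$ under multiplication by $r$ in $\overline{E}_w$. Since $\overline{E}_w[r]\neq0$, this preimage contains an element of order $n$. So $m_w(Q)=n$ for some $Q$ with $(E,Q)$ conjugate to $(E,P)$. Both remaining claims follow.
\end{proof}

Put $N=\#\mathrm{GL}_2(\mathbb{F}_\ell)$.

\begin{lemma}\label{lem:Phi}
There are $\rho\in k(J)^*$ and an even function $U:\mathbb{Q}/\mathbb{Z}\to\mathbb{R}$ such that $\Phi=\rho\phi^N$ satisfies
\begin{equation}\label{eq:Phi}
w(\Phi(A,z))=\nu_w(A)\,U(\alpha_w(z))
\end{equation}
for all $A$ and $w$, and all $z$ that are congruent at $w$ neither to $O$ nor to a point of $X_A$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:neron} to $\phi(A,\cdot)$. Up to conjugation and scaling of $w$, the pair $(A,w)$ is determined by the residue $j_0\in\mathbb{P}^1(k)$ of $j(A)$. For finite $j_0$ the constant in \eqref{eq:neron} therefore has the form $\gamma(j_0)\,w(j(A)-j_0)$. It is the order of $\phi$ along the special fibre of the smooth model, so $\gamma(j_0)=0$ for almost all $j_0$. The smooth model exists over the $\ell$-division field of $\cE$, which is Galois over $k(J)$ of degree dividing $N$. Hence $N\gamma(j_0)\in\mathbb{Z}$.

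Put $\rho=\prod_{j_0\in k}(J-j_0)^{-N\gamma(j_0)}$. Then \eqref{eq:Phi} holds at the good places. For $j_0=\infty$, formulas \eqref{eq:local} and \eqref{eq:neron} give \eqref{eq:Phi} with
\[U(\alpha)=\frac N2\sum_{Q\in X_A}B_2(\alpha-\alpha_w(Q))-N\delta B_2(\alpha)+\text{constant},\]
the sum being taken with multiplicities. This function is even and is the same for all such $(A,w)$.
\end{proof}

Let $H$ run over the $\ell+1$ subgroups of order $\ell$ of $A$, and let $\psi_H:A\to A/H$ be the quotient maps. We define
\begin{equation}\label{eq:F}
F(A,z)=\frac{\prod_H\Phi(A/H,\psi_Hz)}{\Phi(A,z)^\ell\,\Phi(A,\ell z)} .
\end{equation}
This expression is even and Galois invariant, so $F\in k(J,x)$. Since $\sum_H\psi_H^*(O)=\ell(O)+[\ell]^*(O)$, we have
\begin{equation}\label{eq:divF}
\dv F(A,\cdot)=N\Bigl(\sum_H\psi_H^*X_{A/H}-\ell X_A-[\ell]^*X_A\Bigr).
\end{equation}
In particular $F(A,\cdot)$ has degree $O(\delta)$, and it is finite and non-zero at all torsion points. If $(A,z)=(\Tate(q),u)$, the pairs in the numerator of \eqref{eq:F} are
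\begin{equation}\label{eq:tate}
(\Tate(q^\ell),u^\ell)\qquad\text{and}\qquad(\Tate(q'),u)\ \text{ for the $\ell$ roots of }q'^{\,\ell}=q .
\end{equation}
For $s\in E[\ell]$ we define a function $G_s$ on $E$, of degree $O(\delta)$, by
\[G_O(z)=F(E,z),\qquad G_s(z)=\frac{F(E,z+s)}{F(E,z)}\quad(s\neq O).\]

\begin{lemma}\label{lem:nonconst}
Assume that $X_E$ is not invariant under $E[\ell]$. Then no $G_s$ is constant. Assume in addition that $p>0$ and $X_E$ is not invariant under $E[p]$. Then for $t_1$ of order $p$, no function $G_s(z+t_1)/G_s(z)$ is constant.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:igusa}(a) the invariants $j(E/H)$ are conjugate over $K_0$, so they have the same height. By \eqref{eq:tate}, $\sum_H\nu_w(E/H)=(\ell+1)\nu_w(E)$, so this height is $d$. Hence all points of $X_E$ and of $X_{E/H}$ have canonical height $\hh(P)$. The points of $\psi_H^*X_{E/H}$ and of $[\ell]^*X_E$ then have heights $\hh(P)/\ell$ and $\hh(P)/\ell^2$. So the part of \eqref{eq:divF} of height $\hh(P)$ is $-N\ell X_E$, and $G_O$ is not constant.

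Translations by torsion points preserve heights. If $G_s$ were constant for some $s\neq O$, then $X_E$ would be invariant under $s$. By Theorem~\ref{thm:igusa}(a) it would be invariant under $E[\ell]$. In the same way, $G_O(z+t_1)/G_O(z)$ is not constant.

Finally, suppose that $G_s(z+t_1)/G_s(z)$ is constant with $s\neq O$. Let $\mathbf{1}$ be the indicator function of the support of $X_E$. Then
\[\mathbf{1}(z+s+t_1)+\mathbf{1}(z)=\mathbf{1}(z+s)+\mathbf{1}(z+t_1).\]
So $\mathbf{1}(Q+as+bt_1)$ is a function of $a$ plus a function of $b$. It takes at most two values, so one of the two summands is constant. Thus for each $Q$ in the support, the support contains $Q+\langle s\rangle$ or $Q+E[p]$. If the latter holds for one $Q$, it holds for all $Q$ by conjugation. Otherwise $X_E$ is invariant under $s$. Both cases are excluded.
\end{proof}

Let $n>\ell$. If $\ell\nmid n$, put $a_n=0$. If $\ell\mid n$, put $a_n=\pm n/\ell$, with the sign chosen so that $1+a_n$ is prime to $n$; this is possible because $\ell$ is odd. For $t\in A(\Omega)$ of order $n$ let
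\[\Gamma_n(A,t)=\begin{cases}F(A,t)&\text{if }\ell\nmid n,\\ F(A,t+a_nt)/F(A,t)&\text{if }\ell\mid n.\end{cases}\]
Thus $\Gamma_n(E,t)=G_s(t)$ for $s=a_nt$. For $p\nmid n$ we regard $\Gamma_n$ as a rational function on the modular curve $X_1(n)$ over $k$, which is irreducible by Theorem~\ref{thm:igusa}(a).

\begin{lemma}\label{lem:unit}
Let $n>\ell$, let $t\in A(\Omega)$ have order $n$, and let $w$ be a place. Assume either that $n\in\cZ(P)$ and $p\nmid n$, or that $n\in\cZ'(P)$ and $w$ is not supersingular. Then $w(\Gamma_n(A,t))=0$.
\end{lemma}
\begin{proof}
Let $A'$ be $A$ or one of the curves $A/H$. A point of order $n$ on $A'$ still has order $n$ after reduction at $w$. By the assumption on $n$ it is not congruent to a point of $X_{A'}$. So \eqref{eq:Phi} holds for it.

Call the right side of \eqref{eq:Phi} the expected valuation of $\Phi(A,z)$. For every $z$, the expected valuations of the factors of \eqref{eq:F} cancel. At a good place they are all zero. At a bad place, \eqref{eq:tate} shows that with $\alpha=\alpha_w(z)$ their total is
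\[\nu_w(A)\Bigl(\ell\,U(\alpha)+\ell\cdot\frac1\ell\,U(\ell\alpha)-\ell\,U(\alpha)-U(\ell\alpha)\Bigr)=0 .\]
If $\ell\nmid n$, then $t$, $\ell t$ and all $\psi_Ht$ have order $n$, and the lemma follows.

Let $\ell\mid n$ and $s=a_nt$. In $F(A,t+s)/F(A,t)$ the factors $\Phi(A,\ell z)$ cancel, and so do the factors with $H=\langle s\rangle$. The same holds for their expected valuations. Both $t$ and $t+s$ generate $\langle t\rangle$, and $\psi_H$ is injective on $\langle t\rangle$ for $H\neq\langle s\rangle$. So every remaining factor is evaluated at a point of order $n$ and has its expected valuation.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $n>\ell$ and $p\nmid n$, and let $\zeta\in k^*$ have order $n$. Then the series $\Gamma_n(\Tate(q),\zeta)\in k((q))$ has leading coefficient $1$.
\end{lemma}
\begin{proof}
For a root of unity $\xi\neq1$, the series $\Phi(\Tate(q),\xi)\in k((q))$ is non-zero. Let $c(\xi)q^{b(\xi)}$ be its leading term. As $\ell$ is odd, the product of the $\ell$-th roots of $q$ is $q$. By \eqref{eq:tate}, both the numerator and the denominator of $F(\Tate(q),\zeta)$ have leading coefficient $c(\zeta^\ell)c(\zeta)^\ell$. The same argument applies to $\zeta^{1+a_n}$.
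\end{proof}

\begin{proposition}\label{prop:deg0}
We have $\sum_{n\in\cZ(P),\,p\nmid n}\varphi_2(n)\ll\delta(P)$.
\end{proposition}
\begin{proof}
If $X_E$ is invariant under $E[\ell]$, then by Lemma~\ref{lem:descent} and \eqref{eq:jordan} the inequality for $\ell P$ implies the inequality for $P$, with the same constant. By induction on $\delta$ we may assume that $X_E$ is not invariant.

Let $n\in\cZ(P)$ with $n>\ell$ and $p\nmid n$. The function $\Gamma_n$ is constant by Lemma~\ref{lem:unit}, and it equals $1$ by Lemma~\ref{lem:cusp}. So each of the $\varphi_2(n)$ points of order $n$ on $E$ solves one of the $\ell^2$ equations $G_s(z)=1$. These equations do not depend on $n$. By Lemma~\ref{lem:nonconst} they have $O(\delta)$ solutions in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:stable} we may replace $Z(E,P)$ by $\cZ(P)$. We may then assume that $(E,P)$ is reduced. If $d\leq36g$, we apply Proposition~\ref{prop:deg0} and $\delta\leq d$.

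Otherwise we may assume \eqref{eq:large}, and we argue as in \cite{Si1,Na}. Let $n\in\cZ(P)$ with $p\nmid n$. If $i_w(nP)>0$, then $m_w(P)$ divides $n/r$ for a prime $r\mid n$, and $i_w(nP)=i_w(\frac nrP)$. Hence $I(nP)\leq\sum_{r\mid n}I(\frac nrP)$. By \eqref{eq:I} and \eqref{eq:primes},
\[n^2\,\hh(P)\leq0.49\,n^2\,\hh(P)+O(nd).\]
Since $d\ll\hh(P)$, we get $n\ll1$.
\end{proof}

\section{Characteristic $p$ argument}\label{sec:p}
Let $p>0$. If $p\mid n$, a point of order $n$ has smaller order at each supersingular place, and $\Gamma_n$ need not be constant. We use two symmetries of the supersingular points to construct further functions that are constant. Lemma~\ref{lem:descent} for $r=p$ requires us to bound the larger set $\cZ'(P)$.

\begin{lemma}\label{lem:frob}
We have $\sum_{n\in\cZ'(P),\,p\nmid n}\varphi_2(n)\ll p^2\delta(P)$.
\end{lemma}
\begin{proof}
As in Proposition~\ref{prop:deg0}, we may assume that $X_E$ is not invariant under $E[\ell]$. Let $\sigma$ be the automorphism $a\mapsto a^{p^2}$ of $k$, acting on the coefficients of elements of $k(J,x)$. Let $G_s^\sigma$ and $\Gamma_n^\sigma$ be the functions built from $\Phi^\sigma$ in place of $\Phi$.

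Let $n\in\cZ'(P)$ with $n>\ell$ and $p\nmid n$. By Lemma~\ref{lem:unit} the divisor of $\Gamma_n$ on $X_1(n)$ is supported at supersingular points. On a supersingular curve over $k$, the $p^2$-power Frobenius isogeny has the same kernel as $[p]$. So $\sigma$ acts on the supersingular points of $X_1(n)$ as the automorphism $\langle p\rangle:(A,t)\mapsto(A,pt)$. Hence $\Gamma_n^\sigma\circ\langle p\rangle$ and $\Gamma_n$ have the same divisor. They are equal by Lemma~\ref{lem:cusp}, whose proof applies also to $\Phi^\sigma$.

Thus every point of order $n$ on $E$ solves one of the $\ell^2$ equations
\[G^\sigma_{ps}(pz)=G_s(z).\]
Extending $\sigma$ to an automorphism of $\Omega$ that fixes $j(E)$, and using Theorem~\ref{thm:igusa}(a), we see that $\deg G^\sigma_{ps}=\deg G_s$. This degree is positive by Lemma~\ref{lem:nonconst}. So the two sides have different degrees, and each equation has $O(p^2\delta)$ solutions.
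\end{proof}

\begin{lemma}\label{lem:diamond}
Let $n=p^en_0\in\cZ'(P)$ with $e\geq1$ and $n>\ell$. There is a character $\chi$, with values in $k^*$, of the group of units $b$ modulo $n$ with $b\equiv1\pmod{n_0}$, which has the following property. If $t\in E(\Omega)$ has order $n$ and $s=a_nt$, then $G_s(bz)-\chi(b)G_s(z)$ vanishes at $t$ to order at least $p^e$.
\end{lemma}
\begin{proof}
The quotient $\Gamma_n(E,bt)/\Gamma_n(E,t)$ is a unit at the supersingular places by Theorem~\ref{thm:igusa}(b), and at all other places by Lemma~\ref{lem:unit}. So it is a constant $\chi(b)$. It does not depend on $t$ by Theorem~\ref{thm:igusa}(a), and therefore $\chi$ is a character. Since $a_nbt=s$, the function in the statement vanishes at $t$. It is defined over $K_0^{\mathrm{sep}}$, while $t$ has inseparable degree at least $p^e$ over this field by \eqref{eq:insep}. This gives the order of vanishing.
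\end{proof}

\begin{proposition}\label{prop:degp}
We have $\sum_{n\in\cZ'(P)}\varphi_2(n)\ll p^2\delta(P)$. If $p^en_0\in\cZ'(P)$, then $p^{2e}\ll\delta(P)$.
\end{proposition}
\begin{proof}
For the first claim, Lemma~\ref{lem:descent} and \eqref{eq:jordan} let us assume that $X_E$ is invariant neither under $E[\ell]$ nor under $E[p]$. The indices prime to $p$ are covered by Lemma~\ref{lem:frob}. Fix a point $t_1$ of order $p$.

Suppose that $p=2$ and $e=1$. If $2n_0\in\cZ'(P)$, then $n_0\in\cZ'(P+t_1)$. The point $t_1=-t_1$ is defined over $K_0^{1/2}$, so $\delta(P+t_1)\leq2\delta(P)$. These indices are thus covered by Lemma~\ref{lem:frob} for $P+t_1$.

For each remaining $n=p^en_0\in\cZ'(P)$ with $n>\ell$ we choose $b$ as follows. If $e=1$, let $b\equiv1\pmod{n_0}$ and $b\equiv-1\pmod p$. If $e\geq2$, let $b=1+n/p$. Then $b$ has order $2$ or $p$ modulo $n$, so $\chi(b)=\pm1$. Moreover $b-1$ is $n/p$ times an integer prime to $p$. Hence exactly $p^{e-1}\varphi_2(n_0)$ points $t$ of order $n$ satisfy $(b-1)t=t_1$.

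At such a point the morphisms $z\mapsto bz$ and $z\mapsto z+t_1$ agree to order $p^{e-1}$. Indeed, their difference is $(b-1)(z-t)$, and $[b-1]$ has inseparable degree $p^{e-1}$. By Lemma~\ref{lem:diamond}, the function
\[\bigl(G_s(z+t_1)/G_s(z)\bigr)^2-1,\qquad s=a_nt,\]
vanishes at $t$ to order at least $p^{e-1}$. There are $\ell^2$ such functions. They are non-zero by Lemma~\ref{lem:nonconst} and have degree $O(\delta)$. So the sum of $p^{2e-2}\varphi_2(n_0)$ over these $n$ is $O(\delta)$. This proves the first claim.

For the second claim, Lemma~\ref{lem:descent} lets us assume that $X_E$ is not invariant under $E[\ell]$. We may also assume that $e\geq 1$ and $n=p^en_0>\ell$. Choose $b\in\{1+n_0,1+2n_0\}$ prime to $p$. The functions $G_s(bz)-\chi(b)G_s(z)$ have degree $O(n_0^2\delta)$. They are non-zero, since the two terms have different degrees. There are $\gg p^en_0^2$ points of order $n$, so Lemma~\ref{lem:diamond} gives $p^{2e}n_0^2\ll n_0^2\delta$.
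\end{proof}

It remains to treat points of large height. Write $I=\Iss+\Iord$, where $\Iss$ is the contribution of the supersingular places. In the rest of this section $t$ runs over the $p-1$ points of order $p$ on $E$. At a bad place, $\alpha_w(t)$ runs over the non-zero multiples of $1/p$. So \eqref{eq:local} and \eqref{eq:B} give, for $Q=O$ or $Q$ of infinite order,
\begin{equation}\label{eq:average}
\sum_tI(Q-t)=(p-1)\,\hh(Q)+O(d).
\end{equation}

\begin{lemma}\label{lem:siegel}
Let $E$ be semistable over $K$ and let $(E,P)$ be reduced. For every $m\geq1$,
\[\sum_t\Iss(mP-t)\leq\tfrac12(p-1)m^2\,\hh(P)+O(m(g+d)).\]
\end{lemma}
\begin{proof}
Let $p^\mu$ be the inseparable degree of the $j$-map, so that $E$ has a model over $K^{p^\mu}$. Let $\epsilon\leq\mu-1$ be the largest integer with $mP\in E(K^{p^\epsilon})$; if $\mu=0$, then $\epsilon=-1$. We have $p^\epsilon\leq m$. Indeed, if $\epsilon\geq1$, then $K^{p^\epsilon}(P)=K$ because the pair is reduced, and so $p^\epsilon$ is at most the inseparable degree of $[m]$.

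Put $L=K^{p^\epsilon}(E[p])$, and let $S$ be the set of bad or supersingular places of $L$. The group $E[p]$ is the kernel of the Verschiebung $E\to E^{(1/p)}$, a separable isogeny defined over $K^{p^{\mu-1}}$. So $L/K^{p^\epsilon}$ is cyclic of degree dividing $p-1$, and it is unramified outside $S$. There are at most $p$ supersingular $j$-invariants. The Hurwitz formula gives
\begin{equation}\label{eq:L}
\theta(L)(2g_L+\#S)\leq p^\epsilon\bigl(2g+(p+1)d/p^\mu\bigr)\leq2mg+2d .
\end{equation}

We apply Lemma~\ref{lem:eta} over $L$ and call $t$ \emph{exceptional} if $\eta(mP-t)=0$. If $\epsilon<\mu-1$, then $\eta(t)=0$ and $\eta(mP)\neq0$, so no $t$ is exceptional. If $\epsilon=\mu-1$, then $\eta$ is injective on $E[p]$ by \eqref{eq:insep}, so at most one $t$ is exceptional.

We first consider the points that are not exceptional, and mark sums and maxima over them with a prime. The sections $\eta(mP-t)$ lie in the span of $\eta_0=\eta(mP)$ and $\eta_1=\eta(t_1)$, where $t_1$ generates $E[p]$. If this span has dimension one, the non-zero sections in it have the same divisor. If it has dimension two, then $\eta_0/\eta_1\notin L^p$ by Lemma~\ref{lem:eta}(c). The Wronskian of $\eta_0$ and $\eta_1$ is then a non-zero section of a line bundle of degree $2\deg\cL+2g_L-2$. Its order at $v$ is at least $\ord_v\eta(mP-t)-1$ for every $t$. In both cases Lemma~\ref{lem:eta}(b) and \eqref{eq:L} give
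\[\sum_{w\text{ supersingular}}{\max_t}'\ i_w(mP-t)\ll m(g+d).\]
If the maximum is attained at $t_w$, then $i_w(mP-t)\leq i_w(t-t_w)$ for the other non-exceptional $t$. So \eqref{eq:average} with $Q=O$ yields
\[{\sum_t}'\,\Iss(mP-t)\ll m(g+d).\]

Now let $t$ be exceptional and put $Q=mP-t$. For $p\geq3$ the bound $\Iss(Q)\leq m^2\hh(P)+O(d)$ from \eqref{eq:I} suffices. Let $p=2$ and choose $R$ with $2R=Q$. The map $[2]$ is the Verschiebung followed by Frobenius, and $Q\in E(L^2)$. So $M=L(R)$ is separable over $L$, and the only possible other conjugate of $R$ is $R-t$. We apply Lemma~\ref{lem:eta} over $M$. Since $\eta(t)\neq0$, we may assume that $\eta(R)\neq0$. Together with Lemma~\ref{lem:ram} and \eqref{eq:L}, this gives
\[\Iss(R)\leq\theta(M)(2g_M-2)+\theta(L)\#S\leq\theta(L)(2g_L+2\#S)+I(t)\ll m(g+d).\]
On a smooth model $[2]^*(O)=2(O)+2(t)$. Hence
\[\Iss(Q)=2\Iss(R)+2\Iss(R-t)\leq O(m(g+d))+\tfrac12m^2\,\hh(P),\]
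where we used \eqref{eq:I} and $\hh(R-t)=\frac14m^2\,\hh(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As before we replace $Z(E,P)$ by $\cZ(P)$ and assume that $(E,P)$ is reduced. If $d\leq36g$, both claims follow from Proposition~\ref{prop:degp}. Otherwise we may assume \eqref{eq:large}, and it suffices to show that $n=pm\in\cZ(P)$ implies $n\ll1$.

Suppose that $w$ is not supersingular and $i_w(mP-t)>0$. Then $m_w(P)$ divides $n$ but not $m$, and it differs from $n$. So it divides $n/r$ for a prime $r\mid m$ with $r\neq p$. Let $t'\in E[p]$ satisfy $rt'=t$. Then $\frac mrP$ is congruent to $t'$, and $i_w(mP-t)=i_w(\frac mrP-t')$. By \eqref{eq:average} and \eqref{eq:primes},
\[\sum_t\Iord(mP-t)\leq0.49\,(p-1)m^2\,\hh(P)+O(md).\]
We add the inequality of Lemma~\ref{lem:siegel} and compare with \eqref{eq:average} for $Q=mP$. The result is
\[0.01\,(p-1)m^2\,\hh(P)\ll m(g+d)\ll m\,\hh(P).\]
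Thus $n\leq2(p-1)m\ll1$.
\end{proof}

\section{Examples}\label{sec:examples}
We now construct the sequences of Theorem~\ref{thm:C}. The point $P$ will be a zero of a function that is large near every point whose order lies in $T$. In this section $E=\cE$, the field $\Omega$ is an algebraic closure of $K_0=k(J)$, and sums over places are normalized so that $\theta(K_0)=1$.

Put $\beta=\ell^2-1$. Let $\Psi_\ell$ be the $\ell$-th division polynomial of a Weierstrass equation of $E$, and let $\Delta$ be the discriminant of this equation. The even function
\[\kappa=\Psi_\ell^{12}/\Delta^{\beta}\]
does not depend on the equation. Its only pole is $O$, of order $12\beta$. In an equation with semistable reduction at $w$ we have $w(\Delta)=\nu_w$, and $\Psi_\ell=\ell x^{\beta/2}+\cdots$ has integral coefficients. Hence
\begin{equation}\label{eq:kappa}
w(\kappa(z))+\beta\nu_w\ \begin{cases}=-12\beta\,i_w(z)&\text{if }i_w(z)>0,\\ \geq0&\text{if }i_w(z)=0,\\ >0&\text{if }\alpha_w(z)\neq0.\end{cases}
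\end{equation}
In the last case $z$ reduces to the node. So does a point of order $\ell$, and therefore $w(\Psi_\ell(z))>0$.

Given $T$, we write its elements as $n=p^en_0$ and define
\[f(z)=\sum_{n\in T}\ \sum_{t\text{ of order }n_0}\kappa(p^ez-t)\ \in\ k(J,x).\]
The poles of $f$ are torsion points, and $\deg f\ll\sum_{n\in T}n^2$. Let $\rho\in k[J]$ have degree exactly $\beta$. Let $X$ and $Y$ be the divisors of zeros and of poles of $f-\rho$ on $E$. Sums over $X$ and $Y$ are taken with multiplicities.

\begin{lemma}\label{lem:example}
For every $w$ and every $z$ outside $X$ and $Y$,
\begin{equation}\label{eq:example}
w(f(z)-\rho)=\sum_{Q\in X}i_w(z-Q)-\sum_{y\in Y}i_w(z-y)-\beta\nu_w .
\end{equation}
Moreover $\sum_{Q\in X}\hh(Q)=\beta$.
\end{lemma}
\begin{proof}
We apply \eqref{eq:neron} to $f-\rho$. Let $w$ be good. Then $f-\rho$ reduces to a rational function on the special fibre. Take $p^en_0\in T$ and a point of order $n_0$ on this fibre. The terms of $f$ with a pole there correspond bijectively to the elements $p^{e'}n_0$ of $T$, and their pole orders are distinct. So the reduced function is not constant, and $\gamma_w(f-\rho)=0$.

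Let $w$ be bad. For $\alpha_w(z)$ outside a finite set, all the terms $i_w$ in \eqref{eq:example} vanish, and \eqref{eq:kappa} gives $w(f(z))>-\beta\nu_w=w(\rho)$. Thus
\[\gamma_w(f-\rho)+\frac{\nu_w}2\Bigl(\sum_{Q\in X}B_2(\alpha-\alpha_w(Q))-\sum_{y\in Y}B_2(\alpha-\alpha_w(y))\Bigr)=-\beta\nu_w\]
for all but finitely many $\alpha\in\mathbb{Q}/\mathbb{Z}$. By continuity this holds on all of $\mathbb{R}/\mathbb{Z}$, which proves \eqref{eq:example}. Integration over $\mathbb{R}/\mathbb{Z}$ gives $\gamma_w(f-\rho)=-\beta\nu_w$. For the last claim, sum \eqref{eq:neron} over all $w$ at a torsion point $z$ outside $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:example} the divisor $X$ contains a point $P$ of infinite order. Put $L=K_0(E[\ell])$, and let $C$ be the curve with function field $M=L(P)$. The curve $E$ is semistable over $M$, so $Z(E,P)=\cZ(P)$ by Lemma~\ref{lem:stable}.

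Suppose that $m_w(P)=n$ for some $n=p^en_0\in T$. Consider the terms $\kappa(p^{e'}P-t)$ of $f(P)$ with $i_w(p^{e'}P-t)>0$. There is at least one. In each of them $t$ has order $n_0$ and is determined by $e'$. Of any two such points $p^{e'}P-t$, one is obtained from the other by multiplication by a positive power of $p$. So the numbers $i_w(p^{e'}P-t)$ are distinct. By \eqref{eq:kappa},
\[w(f(P))<-\beta\nu_w\leq w(\rho).\]
This contradicts $f(P)=\rho$. Hence $T\subset Z(E,P)$.

We now bound the genus. The degree $[L:K_0]$ is $O(1)$. The minimal discriminant of $\cE$, and hence its conductor, has bounded degree. So by \eqref{eq:cond} the genus and the number of bad places of $L$ are $O(1)$. Let $p^\epsilon$ be the inseparable degree of $M/L$ and put $L_1=L^{1/p^\epsilon}$. Then $L_1\subset M$, and $M/L_1$ is separable, say of degree $m$. The field $L_1$ has the same genus and the same number of bad places as $L$, and $\theta(L_1)\leq1$.

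Let $P=P_1,\dots,P_m$ be the conjugates of $P$ over $L_1$. They lie in $X$, so $m\,\hh(P)\leq\beta$. Galois invariance, \eqref{eq:local} and \eqref{eq:B} give
\[\sum_{a\neq1}I(P_a-P)=\frac1m\sum_{a\neq b}I(P_a-P_b)\leq4m\,\hh(P)+\frac1{12}\ll1 .\]
By Lemma~\ref{lem:ram}, $\theta(M)(2g_M-2)$ is bounded above by an absolute constant. Since $X$ is defined over $K_0$, we conclude that
\[g_M\ll[M:K_0]\ll\deg X\ll\sum_{n\in T}n^2 .\]

Finally, let $p=0$. The map $(J,x)\mapsto(1:J:\dots:J^\beta:f)$ has a two-dimensional image. By Bertini's theorem \cite[Thm.~6.3]{Jo}, the preimage of a general hyperplane is irreducible. So for general $\rho$ all points of $X$ are conjugate to $\pm P$ over $K_0$. Let $t$ have order $n\notin T$. The points of $Y$ have their orders in $T$, so none of them is congruent to $t$ at any place. Summing \eqref{eq:example} over $w$ at $z=t$, we get
\[\sum_{Q\in X}I(t-Q)=\beta>0 .\]
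Thus $m_w(Q)=n$ for some $w$ and some $Q\in X$, and so $n\notin\cZ(P)$. Therefore $Z(E,P)=T$.
\end{proof}

\end{document}
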